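\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{Proof}{\par\vspace{1ex}\noindent{\it Proof:}}{\hfill$\Box$\vspace{2ex}\par}

\begin{document}

\title{\bf Darboux matrices with scalar square\\ in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cie\'sli\'nski and Biernacki described the Darboux matrices of degree one whose square is a scalar polynomial. We describe them in every degree $N$ and determine how far their method reaches. It gives the generic $N$-soliton transformation exactly when $N\le 2$. For $2\times2$ and Clifford spectral problems with $\ell$ poles, an irreducible seed requires $N\le 3\ell$, and this bound is attained. For $n\times n$ problems we prove $N\le(n^2-1)\ell$. For the nonlinear Schr\"odinger equation, $N\ge3$ is possible only on finite-gap or plane wave backgrounds. Reductions and the discrete case are also considered.
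\end{abstract}

\section{Introduction}

Darboux matrices are usually built from projectors \cite{ZS} or from linear equations for their coefficients \cite{NM}. Biernacki and Cie\'sli\'nski \cite{BC} found a third construction, suited to Clifford algebras, in which the matrix is recovered from its nilpotent values. In \cite{CB} they classified the matrices of degree one with scalar square and identified them with Zakharov-Shabat matrices in a special normalization. To reach higher degrees they gave up nilpotency and restricted themselves to $2\times2$ matrices. Later constructions of higher degree use linear systems or iteration \cite{Ci,CH}, and do not keep the condition on the square. As far as we know, it has remained open whether it can be kept.

We answer this question. Theorem~\ref{general} extends the formula and the classification of \cite{CB} to all degrees and all sizes. Theorem~\ref{two} gives a closed two-soliton formula and shows that degree two is the last one which works for generic data. Theorems~\ref{rigid}--\ref{sharp} show that special irreducible seeds admit higher degrees, but only up to a threshold, which we find exactly in the $2\times2$ and Clifford cases. Theorem~\ref{nls} settles the nonlinear Schr\"odinger (NLS) equation.

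Consider the $n\times n$ spectral problem (the seed)
\begin{equation}\label{lin}
\Psi_{,\mu}=U_\mu\Psi \qquad (\mu=1,\ldots,m),
\end{equation}
with $\Psi$ invertible. We say that it has $\ell$ poles if $q_\mu U_\mu$ is a polynomial in $\la$ of degree at most $\ell$, where $q_\mu(\la)$ are fixed nonzero scalar polynomials of degree at most $\ell$. A polynomial $D(x,\la)$ is a Darboux matrix if the matrices $\tilde U_\mu$ defined by
\begin{equation}\label{dar}
D_{,\mu}+DU_\mu=\tilde U_\mu D
\end{equation}
have the same property. As in \cite{CB}, the normalization of $D$ is free. Throughout, $D$ has degree $N\geq 1$ and
\begin{equation}\label{sq}
D^2=p(\la)I,\qquad p(\la)=\prod_{k=1}^{2N}(\la-\la_k),
\end{equation}
where the $\la_k$ are distinct constants and $q_\mu(\la_k)\ne0$. We write $D_k=D(\la_k)$ and $\Psi_k=\Psi(\la_k)$.

All functions are analytic in $x$ and all statements are local. Let $\cal M$ be the field of germs of meromorphic functions of $x$, let $K={\cal M}(\la)$, and let $\bar K$ be its algebraic closure. The seed is {\it irreducible} if no proper nonzero subspace of $\bar K^n$ is invariant under all the operators $\partial_\mu-U_\mu$.

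\section{The general solution}

Let $n=2r$. Choose constant $r$-dimensional subspaces $F_1,\ldots,F_{2N}$ of $\C^n$ and put $G_k=\Psi_kF_k$. Consider the following linear conditions on matrices $R_k=\Psi_kd_k\Psi_k^{-1}$:
\begin{equation}\label{mom}
\im R_k\subset G_k\subset\ker R_k,\qquad
\sum_{k=1}^{2N}\la_k^jR_k=0\quad(0\le j\le N-2).
\end{equation}
We denote $M=\sum_k\la_k^{N-1}R_k$.

\begin{thm}\label{general}
If \eqref{mom} holds and $M$ is invertible, then
\begin{equation}\label{formula}
D=(M^2)^{-1/2}D_0,\qquad D_0=p(\la)\sum_{k=1}^{2N}\frac{\Psi_kd_k\Psi_k^{-1}}{\la-\la_k},
\end{equation}
is a Darboux matrix satisfying \eqref{sq}. Conversely, a Darboux matrix satisfying \eqref{sq} exists only for even $n$, and it has the form \eqref{formula} with $M^2=I$.
\end{thm}

The square root is taken by holomorphic functional calculus, with any local branch.

\begin{Proof}
Let $D$ be any polynomial satisfying \eqref{sq}. Then $D_k^2=0$, and differentiating in $\la$ gives $D_kD'_k+D'_kD_k=p'(\la_k)I$. Hence $\ker D_k=\im D_k$ and $n$ is even.

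We have $\tilde U_\mu=(D_{,\mu}+DU_\mu)D/p$. So $D$ is a Darboux matrix if and only if the numerator vanishes at every $\la_k$. Writing $D_k=\Psi_kc_k\Psi_k^{-1}$, we find
\[
\big(D_{k,\mu}+D_kU_\mu(\la_k)\big)D_k=\Psi_kc_{k,\mu}c_k\Psi_k^{-1}=-\Psi_kc_kc_{k,\mu}\Psi_k^{-1}.
\]
This vanishes if and only if $\im c_{k,\mu}\subset\ker c_k=\im c_k$. Thus $D$ is a Darboux matrix exactly when each $\im c_k$ is a constant subspace $F_k$.

In that case $D/p=\sum_kR_k/(\la-\la_k)$ with $R_k=D_k/p'(\la_k)$. Expanding at infinity we get the second part of \eqref{mom}, and we see that $M$ is the leading coefficient of $D$. This proves the converse.

Now let \eqref{mom} hold. Then $D_0$ has degree $N$ and leading coefficient $M$, and $D_0^2$ vanishes at all $2N$ roots of $p$. Hence $D_0^2=pM^2$. In particular $M^2$ commutes with $D_0$, so $D$ satisfies \eqref{sq}. The kernel of $D_k$ has dimension $r$ and contains $G_k$, so it equals $G_k$.
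\end{Proof}

For $N=1$ this is the formula of \cite{CB}. In any degree, \eqref{formula} is the standard $N$-fold Darboux matrix in a special normalization. Indeed, let $\hat D$ have degree at most $N$ and satisfy the Neugebauer-Meinel conditions $\hat D(\la_k)\Psi_kF_k=0$. Then $\hat DD$ is divisible by $p$, so $\hat D={\cal N}D$ with $\cal N$ independent of $\la$.

The later sections rest on the following splitting of \eqref{dar}. Put
\[
V_\mu=\tfrac12(U_\mu+\tilde U_\mu),\qquad W_\mu=\tfrac12(U_\mu-\tilde U_\mu),\qquad
\nabla_\mu X=X_{,\mu}-[V_\mu,X].
\]

\begin{lem}\label{split}
Under \eqref{sq}, equation \eqref{dar} is equivalent to
\[
\nabla_\mu D=0,\qquad W_\mu D+DW_\mu=0 .
\]
\end{lem}

\begin{Proof}
Equation \eqref{dar} reads $\nabla_\mu D=-(W_\mu D+DW_\mu)$. The left side anticommutes with $D$, because $\nabla_\mu(D^2)=0$. The right side commutes with $D$. As $D$ is invertible over $K$, both sides vanish. The converse is immediate.
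\end{Proof}

In particular, all iterated $\nabla$-derivatives of $W_\mu$ anticommute with $D$.

\section{Two-soliton case and the Zakharov-Shabat approach}

Let $N=2$. Let $P$ be the projector onto $G_1$ along $G_2$, and $Q$ the projector onto $G_3$ along $G_4$. These are the two Zakharov-Shabat projectors of the seed. We put $S=(P-Q)^2$ and $\la_{ij}=\la_i-\la_j$.

\begin{thm}\label{two}
{\rm(a)} For $N=2$ the conditions \eqref{mom} are solved by
\[
\begin{array}{ll}
R_1=PQ(I-P),\quad & R_2=-(I-P)QP,\\
R_3=QP(I-Q), & R_4=-(I-Q)PQ,
\end{array}
\]
and then
\begin{equation}\label{Msq}
M^2=S(I-S)(\la_{12}\la_{34}S-\la_{13}\la_{24}).
\end{equation}
For every seed and generic $F_k$, this $M$ is invertible and \eqref{formula} is a Darboux matrix.

{\rm(b)} For $N\ge3$, every seed and generic $F_k$, the conditions \eqref{mom} have only the zero solution.
\end{thm}

\begin{Proof}
(a) The inclusions in \eqref{mom} are clear, and $R_1+R_2=[P,Q]=-R_3-R_4$. We use the familiar block form of two projectors \cite{Ha}:
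\[
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}1-t&b\\c&t'\end{pmatrix}.
\]
The equation $Q^2=Q$ gives $bc=t(1-t)$, $cb=t'(1-t')$, $tb=bt'$ and $ct=t'c$. Then $S={\rm diag}(t,t')$ and
\[
M=\begin{pmatrix}\la_{34}t(1-t)&(\la_{13}+\la_{34}t)b\\ c(\la_{42}+\la_{34}t)&-\la_{34}t'(1-t')\end{pmatrix}.
\]
Squaring, and using $\la_{34}+\la_{13}+\la_{42}=\la_{12}$, we get \eqref{Msq}. Invertibility is a Zariski open condition on the $G_k$, and it holds when $t=t'$ is a generic scalar. At a fixed point $x$, generic $F_k$ give generic $G_k$.

(b) Having only the zero solution is also a Zariski open condition, so one example suffices. Take each $G_k$ to be one of the subspaces $\{(u,0)\}$, $\{(0,u)\}$, $\{(u,u)\}$, where $u\in\C^r$. Since $3(N-1)\ge2N$, we can use each of them at most $N-1$ times. Then $R_k=X_k\otimes a_k$, where $X_k$ is one of three linearly independent nilpotent $2\times2$ matrices. So \eqref{mom} splits into three Vandermonde systems, each with $N-1$ equations and at most $N-1$ unknowns $a_k$. Hence all $a_k$ vanish.
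\end{Proof}

For $n=2$, part (b) has a known counterpart in algebraic geometry. The admissible configurations of lines $G_k$ correspond to a Kummer variety in a moduli space of parabolic bundles \cite{Ku,HL}.

\section{Reductions}

The formula of Theorem~\ref{two} is compatible with both reductions studied in \cite{CB}.

First let $\Psi^\dagger(\bar\la)\Psi(\la)=I$. Choose $\la_2=\bar\la_1$, $\la_4=\bar\la_3$, $F_2=F_1^\perp$ and $F_4=F_3^\perp$. Then $P$ and $Q$ are orthogonal projectors, so $R_1^\dagger=-R_2$ and $R_3^\dagger=-R_4$. Hence $D_0^\dagger(\bar\la)=-D_0(\la)$ and $M^\dagger=-M$. Taking $(M^2)^{-1/2}=-i(-M^2)^{-1/2}$ we obtain $D^\dagger(\bar\la)D(\la)=p(\la)I$, which preserves the unitary reduction.

Next let $\Psi(-\la)=J\Psi(\la)J^{-1}$ with $J^2$ scalar. Choose $\la_2=-\la_1$, $\la_4=-\la_3$, $F_2=JF_1$ and $F_4=JF_3$. Conjugation by $J$ sends $P,Q$ to $I-P,I-Q$. It therefore fixes $S$, exchanges $R_1$ with $R_2$, and exchanges $R_3$ with $R_4$. Hence $D(-\la)=-JD(\la)J^{-1}$, and the sign cancels in $\tilde U_\mu$.

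\section{The multi-soliton Darboux matrix}

For $N\geq3$, a special seed may still keep the subspaces $G_k$ in admissible position for all $x$. We now show that $N$ is bounded unless the seed is reducible.

We begin with a single equation of \eqref{lin} and drop the index $\mu$. In the {\it Clifford case}, which is the setting of \cite{BC}, $U$ is a bivector and $D$ is a vector in the Clifford algebra of $\C^s$, $s\ge3$. Then $\tilde U$ is a bivector too. In the {\it $2\times2$ case} we take $\tr U=0$. Since $p$ is not a square, $\tr D=0$, and then $\tr\tilde U=0$. In both cases the components of $D$ have no common factor in ${\cal M}[\la]$, because $p$ has simple roots.

\begin{lem}\label{sl2}
In the $2\times2$ case:

{\rm(i)} If $X\ne0$ has entries in $K$ and anticommutes with $D$, then $X^2$ is a nonzero scalar. If $X,Y$ are polynomial and anticommute with $D$, then $[X,Y]=fD$ with a polynomial $f$. Moreover, $f=0$ if and only if $X,Y$ are linearly dependent over $K$.

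{\rm(ii)} If $W\neq0$ and $[W,\nabla W]=0$, then $V$ does not depend on $\la$. Moreover, $W=\varphi W_0$, where $\varphi$ is a scalar, $W_0$ is a polynomial of degree at most $\ell$, and $\nabla W_0=0$.
\end{lem}

\begin{Proof}
(i) The matrices anticommuting with $D$ form the orthogonal complement of $D$ in $sl_2$, and the commutator is a multiple of the vector product. So $[X,Y]=fD$, and $f$ is a polynomial because the entries of $D$ are coprime. If $X^2=0$, then $\ker X$ is an eigenline of $D$ defined over $K$. This is impossible, since $p$ is not a square.

(ii) Write $W=\varphi W_0$, where $W_0$ is a polynomial with coprime entries, scaled so that $\nu=W_0^2$ is monic. By (i), $\nabla W_0=fW_0$, and $qf$ is a polynomial by coprimality. Also $\nu_x=2f\nu$. A root of $\nu$ depending on $x$ would be a pole of $f$, which is excluded. So $\nu_x=0$ and $f=0$.

Write $V=hD+V^\perp$, where $V^\perp$ anticommutes with $D$. The equations $\nabla D=0$ and $\nabla W_0=0$ give
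\[
2V^\perp=D_xD^{-1},\qquad 2hDW_0=W_{0,x}-[V^\perp,W_0].
\]
At a root of $q$ the matrix $D$ is invertible and $W_0\neq 0$. So $V^\perp$ and $h$ are regular there. The same argument applies at infinity, after dividing $D$ and $W_0$ by their leading powers of $\la$. Thus $V$ has no poles on the Riemann sphere.
\end{Proof}

\begin{thm}\label{rigid}
Let $N>3\ell$ and $\tilde U\ne U$.

{\rm(a)} In the Clifford case, the operator $\partial-\ad U$ on vectors has an invariant plane, defined over $K$ and containing $D$.

{\rm(b)} In the $2\times2$ case, a gauge transformation independent of $\la$ makes $D$ independent of $x$ and gives
\[
U=-\tilde U=\varphi(x,\la)W_0(\la),
\]
where $\varphi$ is a scalar and $W_0$ anticommutes with $D$.
\end{thm}

\begin{Proof}
The polynomials $B=qW$ and $B'=q\nabla B$ have degrees at most $\ell$ and $2\ell$, and they anticommute with $D$.

(a) For a bivector, $BD+DB=2B\wedge D$. Hence $B=D\wedge b$ for a vector $b$ over $K$, and $B'=D\wedge b'$ with $b'=q\nabla b$. Let $\iota_\alpha$ be contraction with a coordinate functional $\alpha$. Then
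\[
B\wedge\iota_\alpha B'=\alpha(D)\,\Theta,\qquad \Theta=D\wedge b\wedge b' .
\]
The left side is a polynomial of degree at most $3\ell$. The components $\alpha(D)$ are coprime, so $\Theta$ is a polynomial. One of them has degree $N>3\ell$, so $\Theta=0$. Therefore the plane spanned by $D$ and $b$ is invariant under $\nabla$. It also contains the image of $\ad W$, so it is invariant under $\partial-\ad U=\nabla-\ad W$.

(b) By Lemma~\ref{sl2}(i), $[B,B']$ is a polynomial multiple of $D$. Its degree is at most $3\ell$, so it vanishes. Apply Lemma~\ref{sl2}(ii) and gauge $V$ away.
\end{Proof}

In the remaining case $\tilde U=U$ we have $D_x=[U,D]$. Then $D$ is a polynomial conserved quantity in the sense of \cite{BS}. For $n=2$ the seed is finite-gap, with spectral curve $y^2=p(\la)$ \cite{Mu}. In all these cases the seed is reducible (on vectors, in the Clifford case).

We turn to general $n$ and $m$. The next theorem may also be applied to any subsystem of \eqref{lin}.

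\begin{thm}\label{nxn}
If the seed is irreducible, then $N\le(n^2-1)\ell$. If, in addition, some $W_\mu$ has a simple eigenvalue in $\bar K$, then $N\le3(n-1)\ell$.
\end{thm}

\begin{Proof}
Put $B_\mu=q_\mu W_\mu$ and $\delta_\mu=q_\mu\nabla_\mu$. Call $\delta_{\mu_1}\cdots\delta_{\mu_j}B_\nu$ a letter of weight $j+1$. A word is a product of letters, and its weight is the sum of their weights. Let ${\cal A}_k$ be the $\bar K$-span of the words of weight at most $k$, including $I$. The union $\cal A$ of these spaces is an algebra. Put $\tau(X)=\tr(DX)$.

{\it Step 1: $\tau$ vanishes on ${\cal A}_k$ if $k\ell<N$.} A word $X$ of weight at most $k$ is a polynomial of degree at most $k\ell$, and $DX=\pm XD$. Thus $(DX)^2=\pm pX^2$, so $DX$ is nilpotent at every root of $p$. Hence $\tau(X)$ has $2N$ zeros, while its degree is less than $2N$.

{\it Step 2: ${\cal A}={\cal A}_{n^2-1}$.} We have
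\[
{\cal A}_{k+1}={\cal A}_k+\sum_\mu(B_\mu{\cal A}_k+\delta_\mu{\cal A}_k).
\]
This follows from $(\delta_\mu X)Z=\delta_\mu(XZ)-X\delta_\mu Z$, by induction on the weight of the first letter of a word. So the spaces ${\cal A}_k$ increase strictly until they reach $\cal A$.

{\it Step 3: $D\in\cal A$.} The derivations $\partial_\mu-\ad U_\mu=\nabla_\mu-\ad W_\mu$ preserve $\cal A$. They preserve its radical $\cal J$, which is the kernel of the trace form on $\cal A$. Hence ${\cal J}\bar K^n$ is a proper invariant subspace, and ${\cal J}=0$. Derivations annihilate central idempotents, so the images of these idempotents are invariant. Therefore $\cal A$ is simple, and it meets its commutant ${\cal A}'$ in the scalars.

Conjugation by $D$ preserves $\cal A$. By the Skolem-Noether theorem $D=C C'$ with $C\in\cal A$ and $C'\in{\cal A}'$. Since $C'^2=pC^{-2}$ lies in ${\cal A}\cap{\cal A}'$, we may scale so that $C'^2=I$. From $\nabla_\mu D=0$ we get
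\[
(\nabla_\mu C')C'^{-1}=-C^{-1}\nabla_\mu C\in{\cal A}\cap{\cal A}'.
\]
This scalar is zero, because $\nabla_\mu(C'^2)=0$. As $C'$ also commutes with $W_\mu$, its eigenspaces are invariant under $\partial_\mu-U_\mu$. So $C'=\pm I$ and $D\in\cal A$.

Since $\tau(D)=np\neq0$, these three steps give the first bound.

{\it Step 4: a simple eigenvalue.} We adapt Pappacena's use of matrices of small rank \cite{Pa}. The spectral projector of the simple eigenvalue is $E=u\theta$, where $u$ is a column, $\theta$ is a row and $\theta u=1$. It is a polynomial of degree less than $n$ in $B_\mu$, so $E\in{\cal A}_{n-1}$. Define $Y_{-1}=0$, $Y_0=\bar Ku$ and, for $j\geq0$,
\[
Y_{j+1}=Y_j+\sum_\mu\big((\partial_\mu-V_\mu)Y_j+W_\mu Y_j\big).
\]
By irreducibility $Y_{n-1}=\bar K^n$.

We claim that for each $y\in Y_j$ there is $Z\in{\cal A}_{n-1+j}$ with $\im(Z-y\theta)\subset Y_{j-1}$. For $j=0$ take a multiple of $E$. If $Z$ serves for $y\in Y_j$, then at level $j+1$ the matrices $0$, $W_\mu Z$ and $\nabla_\mu Z$ serve for $y$, $W_\mu y$ and $(\partial_\mu-V_\mu)y$. The last assertion follows from
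\[
(\nabla_\mu X)v=(\partial_\mu-V_\mu)(Xv)-X(\partial_\mu-V_\mu)v,
\]
applied to $X=y\theta$ and to $X=Z-y\theta$. This proves the claim.

Take the least $j$ with $\theta DY_j\ne0$, and $y\in Y_j$ with $\theta Dy\neq0$. Then $\tau(ZE)=\theta DZu=\theta Dy\ne0$. Since $ZE\in{\cal A}_{3(n-1)}$, Step 1 gives the second bound.
\end{Proof}

\section{Sharpness of the bounds}

In this section $m=1$ and $U$ is a polynomial of degree $\ell\ge1$. Fix a function $\varphi(x)$ which satisfies no algebraic differential equation over $\C$. By H\"older's theorem \cite{Ho} we may take the gamma function.

\begin{lem}\label{irr}
Let $A,B$ be polynomial matrices of degree $\ell$. Suppose that their coefficients lie in a differential field $k\subset\cal M$ of finite transcendence degree over $\C$. Suppose also that their leading coefficients $A_\ell,B_\ell$ have no common proper nonzero invariant subspace over $\bar{\cal M}$. Then $U=A+\varphi B$ is irreducible.
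\end{lem}

\begin{Proof}
Suppose there is a proper nonzero invariant subspace. Expand it in Puiseux series at $\la=\infty$ and choose a Pl\"ucker coordinate of highest order. After permuting the coordinates, the subspace is the graph of a matrix $Z=Z_0+o(1)$. Invariance means
\[
Z_x=\rho_U(Z):=U_{21}+U_{22}Z-ZU_{11}-ZU_{12}Z .
\]
The coefficient of $\la^\ell$ gives $\rho_{A_\ell}(Z_0)+\varphi\rho_{B_\ell}(Z_0)=0$. By assumption the two terms do not both vanish, so $\varphi\in k(Z_0)$.

Let $L$ be the field generated over $k$ by all the Puiseux coefficients of $Z$. Since $Z$ is algebraic, these coefficients are algebraic over a finitely generated field. So $L$ has finite transcendence degree. It contains $\varphi$, and hence it is closed under differentiation by the equation for $Z$. Then $\varphi$ satisfies an algebraic differential equation, a contradiction.
\end{Proof}

We also need an elementary fact. Let $u,\nu$ be coprime polynomials with $\deg u=N\geq1$ and $\deg\nu\le2N$. Then $u^2-c\nu$ has $2N$ simple roots for generic $c$, because a generic $c$ is a regular value of $u^2/\nu$.

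\begin{thm}\label{sharp}
{\rm(a)} For every $\ell$, the degree $N=3\ell$ occurs for an irreducible $2\times2$ seed. For every $s\ge3$ it also occurs for a Clifford seed which is irreducible on vectors.

{\rm(b)} For every $\ell$ and every even $n$, the degree $N=n\ell$ occurs for an irreducible $n\times n$ seed such that $W$ has simple spectrum.
\end{thm}

\begin{Proof}
(a) Let $\cal P$ be the set of pairs $(D,B)$ of traceless $2\times2$ polynomials such that $\deg D\le3\ell$, $\deg B\le\ell$, $\tr(DB)=0$, and $\nu=B^2$ has $2\ell$ simple roots. For fixed $B$, the map $D\mapsto\tr(DB)$ is onto the polynomials of degree at most $4\ell$. To see this, interpolate at the roots of $\nu$ and then add a multiple of $B$ to $D$. So $\cal P$ is a manifold.

At a root of $\nu$ the matrix $B$ is nonzero and nilpotent, and $D$ preserves its image. Thus $[D,B]=2DB$ is a multiple of $B$ there. Hence there is a unique polynomial $w$ of degree less than $2\ell$ such that $\nu$ divides $wB-[D,B]$. Let $V$ be the polynomial part of $D/\nu$, and consider
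\begin{equation}\label{ode}
D_x=[V,D],\qquad B_x=[V,B]+\frac{wB-[D,B]}{\nu}.
\end{equation}
The first equation is a Lax flow of the Jacobi-Mumford type \cite{Mu}. The right sides are polynomials. They equal $[V-D/\nu,D]$ and $[V-D/\nu,B]+wB/\nu$, so their degrees are less than $3\ell$ and $\ell$. Moreover, \eqref{ode} gives $(\tr DB)_x=(w/\nu)\tr DB=0$. So \eqref{ode} is a rational vector field on $\cal P$ without poles. It preserves $D^2$ and both leading coefficients.

Take the initial data
\[
D=\begin{pmatrix}u&a\\-b&-u\end{pmatrix},\qquad B=\begin{pmatrix}0&a\\b&0\end{pmatrix}.
\]
Here $u$ is monic of degree $3\ell$, and $a,b$ have degree $\ell$ and equal leading coefficients. For generic choices, $ab$ and $p=u^2-ab$ have simple roots. By Lemma~\ref{split}, $D$ is a Darboux matrix for $U=V+\varphi B$, with $\tilde U=V-\varphi B$. The leading coefficients of $V$ and $B$ are nonzero multiples of the Pauli matrices $\sigma_3$ and $\sigma_1$. So Lemma~\ref{irr} applies, with $k$ generated by the coefficients of $D$ and $B$.

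For the Clifford case, associate with $X=\sum X_j\sigma_j$ the vector $X^\flat=\sum X_je_j$ and the bivector $\hat X=-ie_1e_2e_3X^\flat$. Take the Darboux matrix $D^\flat$, take $W=\varphi\hat B$, and replace $V$ by
\[
\hat V+B^\flat e_4+\la^\ell(e_4e_5+\cdots+e_{s-1}e_s),
\]
omitting terms with indices greater than $s$. The added terms commute with $D^\flat$, so Lemma~\ref{split} still applies. After interchanging the names of $e_1$ and $e_3$, the two leading coefficients are $c_1e_1e_2$ and $\sum_{j\ge2}c_je_je_{j+1}$, with all $c_j\ne0$.

These generate all linear maps on vectors. Indeed, let $\pi_j$ be the orthogonal projector onto the span of $e_1,\ldots,e_j$, and let $H$ be the second map. The square of the first map is a nonzero multiple of $\pi_2$. The products $\pi_2H(I-\pi_2)H\pi_2$ and $(I-\pi_j)H\pi_jH(I-\pi_j)$, $j\geq2$, then give all the coordinate projectors in turn. The two maps link consecutive coordinates, so Lemma~\ref{irr} applies again.

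(b) Let $n=2r$. Choose $2\times2$ polynomials $X,Y,C_1,\ldots,C_{r-1}$ of degree $\ell$, independent of $x$, with $X,Y$ traceless. A star denotes the adjugate. Define
\[
X_1=X,\quad X_{i+1}=C_i^*X_iC_i,\qquad Y_r=Y,\quad Y_i=C_iY_{i+1}C_i^*.
\]
The matrices $\Delta_i=(-1)^i[X_i,Y_i]$ have degree at most $n\ell$. Direct multiplication gives $\Delta_iC_i=-C_i\Delta_{i+1}$, and taking adjugates gives $C_i^*\Delta_i=-\Delta_{i+1}C_i^*$. So $D={\rm diag}(\Delta_1,\ldots,\Delta_r)$ has scalar square.

Let $A$ have the blocks $A_{11}=X$, $A_{i,i+1}=C_i$, $A_{i+1,i}=C_i^*$, and let $B$ have the block $B_{rr}=Y$. All other blocks are zero. Both $A$ and $B$ anticommute with $D$. Hence \eqref{dar} holds with $U=-\tilde U=A+\varphi B$. It remains to meet two Zariski open conditions, and it suffices to meet them separately.

First, $D^2$ must have $2n\ell$ simple roots. Take the $C_i$ diagonal and $Y$ off-diagonal, and otherwise generic. Then
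\[
Y_1=\begin{pmatrix}0&\alpha\\ \beta&0\end{pmatrix},\quad
X=\begin{pmatrix}\xi_0&\xi_1\\ \xi_2&-\xi_0\end{pmatrix},\quad
D^2=(\xi_1\beta-\xi_2\alpha)^2-4\xi_0^2\alpha\beta,
\]
with $\alpha,\beta$ coprime of degree $(n-1)\ell$. For generic $\xi_j$ the elementary fact above applies. A constant factor in $D$ makes $D^2$ monic.

Second, $A_\ell$ must have simple spectrum and no invariant subspace in common with $B_\ell$. Give $X$, $Y$, $C_i$ the leading coefficients $\sigma_3$, $\sigma_1$, $I$. Then $A_\ell$ is the direct sum of two real Jacobi matrices which differ only in the first diagonal entry. By the three-term recurrence their spectra are simple and disjoint, and their eigenvectors have nonzero last components. Thus $B_\ell$ links every eigenvector of one to every eigenvector of the other, as required.

Now Lemma~\ref{irr} gives irreducibility. The discriminant of $A+\varphi B$ is a polynomial in $\varphi$ over $\C(\la)$ with nonzero constant term. Hence $W=U$ has simple spectrum.
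\end{Proof}

Thus the bound $3\ell$ is exact, and the second bound of Theorem~\ref{nxn} is optimal within a factor of three. We do not know the exact bound for $n\ge4$. The question resembles the length problem for matrix algebras, for which a linear bound was recently obtained in \cite{VGSA}. That result does not apply directly, since our letters have unbounded weight.

\section{The nonlinear Schr\"odinger equation}

A second equation in \eqref{lin} can lower the threshold. Let $x^1=x$, $x^2=t$ and
\[
U_1=\la\sigma_3+H,\qquad U_2=\la U_1+\tfrac12\sigma_3(H_x-H^2),\qquad H=\begin{pmatrix}0&u\\v&0\end{pmatrix}.
\]
We require $\deg\tilde U_\mu\le\mu$. The compatibility conditions are $u_t=\frac12u_{xx}-u^2v$ and $v_t=-\frac12v_{xx}+uv^2$. They give the NLS equation for imaginary $t$ and $v=\pm\bar u$. The new solution is produced by the monic matrix $M^{-1}D$, where $M$ is the leading coefficient of $D$.

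\begin{thm}\label{nls}
If $N\ge3$, then one of the following holds.

{\rm(a)} $\tilde U_\mu=U_\mu$ for $\mu=1,2$. The seed is finite-gap and the new solution is $(-u,-v)$.

{\rm(b)} The seed and the new solution are both plane waves, that is, of the form $u=u_0e^{\alpha x+\omega t}$, $v=v_0e^{-\alpha x-\omega t}$, possibly zero.
\end{thm}

\begin{Proof}
Subtracting and adding the zero curvature equations for $U$ and $\tilde U$ gives
\begin{equation}\label{zc}
\nabla_1W_2=\nabla_2W_1,\qquad V_{1,t}-V_{2,x}+[V_1,V_2]=-[W_1,W_2].
\end{equation}
Write $W=W_1$ and $Y=\nabla_1W$. By Lemma~\ref{sl2}(i), $[W,Y]=fD$ with a polynomial $f$.

{\it Case 1: $W=0$.} Both $D$ and $W_2$ solve $X_x=[U_1,X]$, so their leading coefficients are diagonal. An invertible diagonal matrix anticommutes with no nonzero diagonal matrix. Hence $W_2=0$ and $M=\pm\sigma_3$, which gives (a).

{\it Case 2: $W\ne0$ and $f=0$.} The matrix $W_0$ of Lemma~\ref{sl2}(ii) has degree at most one and commutes with $W$. So it solves both $X_x=[U_1,X]$ and $X_x=[\tilde U_1,X]$. Comparing powers of $\la$ in the first equation, we get either $H=0$, or $u_x=\alpha u$ and $v_x=-\alpha v$ with $\alpha_x=0$. The evolution equations then give a plane wave. The same argument, applied to $M^{-1}W_0M$, treats the new solution.

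{\it Case 3: $f\neq0$.} We derive a contradiction. Since $\deg[W,Y]\le3$, we have $N=3$ and $f=f(x,t)$. The matrix $W$ has degree one and coprime entries. Otherwise it would be a scalar multiple of a matrix $W_0$ independent of $\la$, and $[W_0,\nabla_1W_0]$ would be a nonzero multiple of $D$ of degree at most one.

By \eqref{dar},
\[
\tilde U_2-\la\tilde U_1=(D_t-\la D_x)D^{-1}+D(U_2-\la U_1)D^{-1}=O(\la).
\]
So $W_2-\la W$ has degree at most one. Its commutator with $W$ has degree at most two and therefore vanishes. Thus $W_2=(\la+b)W$ with $b=b(x,t)$. By \eqref{zc}, $\nabla_1$ and $\nabla_2$ commute, and
\[
\nabla_2W=(\la+b)Y+b_xW,\qquad \nabla_2Y=(\la+b)\nabla_1Y+2b_xY+b_{xx}W.
\]
Also $[W,\nabla_1Y]=f_xD$. Applying $\nabla_2$ to $[W,Y]=fD$ and to $\nu=W^2$, we get
\[
f_t=(\la+b)f_x+3b_xf,\qquad \nu_t=(\la+b)\nu_x+2b_x\nu .
\]
The first equation gives $f_x=0$ and then $b_{xx}=0$. With $\nu=\nu_2\la^2+\nu_1\la+\nu_0$, the second gives
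\[
\nu_{2,x}=0,\qquad \nu_{1,x}=\nu_{2,t}-2b_x\nu_2,\qquad \nu_{0,x}=\nu_{1,t}-b\nu_{1,x}-2b_x\nu_1 .
\]
Fix a generic $t$. Then $\nu$ is a nonzero polynomial of total degree at most two in $(x,\la)$, and its leading coefficient in $\la$ does not depend on $x$. Squaring $[W,Y]=fD$ and using $WY+YW=\nu_x$, we obtain
\begin{equation}\label{key}
f^2p=\nu_x^2-4\nu Y^2 .
\end{equation}

If $\nu_x\ne0$, the curve $\nu=0$ contains a line or a conic on which both $x$ and $\la$ vary. On this component $p=(\nu_x/f)^2$. This gives a nonconstant map from a rational curve to the genus two curve $y^2=p(\la)$, which is impossible. Hence $\nu_x=0$.

Since $[W,\nabla_1Y]=0$ and $\deg\nabla_1Y\le3$, we have $\nabla_1Y=\gamma W$ with a polynomial $\gamma$ of degree at most two. Differentiating $WY+YW=0$ gives $Y^2=-\gamma\nu$. So \eqref{key} becomes $f^2p=4\gamma\nu^2$. As $p$ has simple roots, $\nu$ does not depend on $\la$. Then $\deg p\le2$, a contradiction.
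\end{Proof}

For the NLS equation the method therefore adds one or two solitons to any background. It never adds three or more in a single step.

\section{The discrete case}

Let $T_\mu\Psi=U_\mu\Psi$, where $T_\mu$ is the shift in the $\mu$th variable and the matrices $U_\mu(\la_k)$ are invertible. Equation \eqref{dar} is replaced by $(T_\mu D)U_\mu=\tilde U_\mu D$.

With $D_k=\Psi_kc_k\Psi_k^{-1}$, the matrix $\tilde U_\mu$ is regular at $\la_k$ if and only if $(T_\mu c_k)c_k=0$. This condition was obtained in \cite{CB}. Under \eqref{sq} we have $\ker c_k=\im c_k$ at every site, so the condition says exactly that $\im c_k$ is constant. Hence Theorems~\ref{general} and \ref{two} remain valid at the sites where their invertibility conditions hold.

There is also an analogue of Theorem~\ref{rigid}. We do not claim that its threshold is sharp.

\begin{thm}
Let $n=2$ and $m=1$, and let $U,\tilde U$ be polynomials of degree at most $\ell$. Suppose that $N>4\ell$ and $\tilde U\ne\pm U$ at every site. Then there are traceless polynomials $B$ of degree at most $2\ell$, with $\det B\neq0$, such that $(TB)U=c\,UB$ for scalars $c\in\C(\la)$ depending on the site.
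\end{thm}

\begin{Proof}
Multiplying $(TD)U=\tilde UD$ by $TD$ on the left and by $D$ on the right gives $(TD)\tilde U=UD$. Hence $(TD)V=VD$ and $(TD)W=-WD$. The kernels of $V$ and $W$ are invariant under $D$, so both matrices are invertible over $\C(\la)$. Taking adjugates gives $V^*(TD)=DV^*$.

Therefore $B=V^*W$ anticommutes with $D$, and $B'=WV^*$ anticommutes with $TD$. Also $UB=B'U$. By Lemma~\ref{sl2}(i), $[B',TB]$ is a polynomial multiple of $TD$. Its degree is at most $4\ell$, so it vanishes and $TB=cB'$.
\end{Proof}

{\bf Summary.} Darboux matrices whose square is a scalar polynomial with simple roots are given in every degree by \eqref{formula}. In the $2\times2$ and Clifford cases there are thresholds of two kinds. Matrix problems admit generic kernel data exactly when $N\le2$. Irreducible seeds occur up to $N=3\ell$ and no further. For larger matrices the degree is still bounded on irreducible seeds, and the exact bound remains open.

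\end{document}
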